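\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}

\title{Lipschitz simple function germs over the real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Lipschitz simple function germs over $\R$ and over $\CC$, in any number of variables. In the real case, left open by Nguyen, Ruas and Trivedi, a germ is Lipschitz modal exactly when it deforms to a certain part of $J_{10}$ or to a certain part of $S_{1,0}$, and both families are needed. In the complex case their list has to be enlarged by two classes of corank $4$, attached to cubic surfaces without Eckardt points. It follows that Lipschitz simplicity is not itself a bi-Lipschitz invariant.
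\end{abstract}

\maketitle

\section{Introduction}

The function germs that are simple for smooth right equivalence are Arnold's $ADE$-singularities \cite{Ar}. Bi-Lipschitz right equivalence is much coarser, but Henry and Parusi\'nski \cite{HP1,HP2} found that it still has moduli, over both $\CC$ and $\R$. Nguyen, Ruas and Trivedi \cite{NRT} therefore called a finitely determined germ \emph{Lipschitz simple} when only finitely many bi-Lipschitz classes occur near it, and \emph{Lipschitz modal} otherwise. They gave a list of complex Lipschitz simple germs, all of corank at most $3$, and concluded that the remaining germs are those deforming to $J_{10}$. They left the real case open. Later work treats right-left equivalence \cite{NT} and finer invariants of complex germs in two variables \cite{Ng,MPT}.

In this article we solve the real problem and correct the complex list. Theorem \ref{criterion} decides Lipschitz simplicity over either field by explicit conditions on the $6$-jet. Theorem \ref{lists} gives complete lists of pairwise inequivalent Lipschitz normal forms.

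Over $\CC$, it is stated in \cite[Theorem 8.7 and Corollary 8.8(3)]{NRT} that germs of corank at least $4$, and germs of smooth modality at least $2$, are Lipschitz modal. (All our references to \cite{NRT} concern its arXiv version.) Both statements fail for
\begin{equation}\label{ex}
2x^3+3y^3+4z^3+5w^3-(x+y+z+w)^3 .
\end{equation}
In fact there are exactly two bi-Lipschitz classes of Lipschitz simple germs of corank $4$, and none of higher corank. The characterization of modal germs by deformation to $J_{10}$ remains true, and we prove it in every corank.

Over $\R$ that characterization fails. For instance $x^2z+yz^2+2y^3z+2y^5$ is Lipschitz modal and deforms to no real germ of type $J_{10}$. It belongs to Arnold's class $S_{1,0}$, and we show that this class supplies the only further obstruction. The real list contains infinite series in each of the coranks $1,2,3,4$.

Section \ref{prelim} introduces the conditions on jets. Section \ref{inv} refines the weak splitting lemma of \cite{NRT} to obtain the invariants that separate our normal forms. In Section \ref{modal} we apply the Henry--Parusi\'nski idea of comparing values on polar branches to $J_{10}$ and $S_{1,0}$. Section \ref{triv} gives a criterion for bi-Lipschitz triviality. As in \cite{FR,NRT} it rests on Lipschitz vector fields, but we construct them on the blow-up of the origin, where Arnold's simple boundary singularities \cite{Ar2} appear. The adjacencies and the classification are in Section \ref{class}. We do not use the known tables of adjacencies.

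Throughout, $\K$ is $\R$ or $\CC$. Points, roots and subspaces are defined over $\K$ unless stated otherwise. We write $u\lesssim v$ if $|u|\le \mathrm{const}\cdot|v|$, and $u\sim v$ if $u\lesssim v\lesssim u$. Once weights are fixed, dots stand for terms of higher weight, and $\rho\cdot p$ denotes the weighted action of $\rho>0$ on a point $p$.

\section{Preliminaries}\label{prelim}

Let $\m_n$ be the ideal of analytic germs $(\K^n,0)\to(\K,0)$. Finitely determined $C^\infty$ germs are smoothly equivalent to polynomials, so our results cover them too. Germs $F,G$ are \emph{bi-Lipschitz equivalent} if $F\circ\varphi=G$ for a germ $\varphi$ of bi-Lipschitz homeomorphism fixing $0$. We denote by $H_F$ the homogeneous part of lowest degree of $F$. Its degree is the multiplicity of $F$.

If $F$ is finitely determined and $k$ is large, all $k$-jets near $j^kF$ are $k$-determined and have Milnor number at most $\mu(F)$. The germ is \emph{Lipschitz simple} if some neighbourhood of $j^kF$ meets finitely many bi-Lipschitz classes. This does not depend on the large $k$, since truncation of jets is continuous and open. We say that $F$ \emph{deforms to} a class if, for all $k$, $j^kF$ is a limit of $k$-jets of germs of that class. A limit of germs deforming to a class also deforms to it.

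By the splitting lemma, a germ $F\in\m_n^2$ of corank $c$ is smoothly equivalent to $f(x)+Q(w)$, with $f\in\m_c^3$ and $Q$ a non-degenerate quadratic form. The \emph{non-quadratic part} $f$ is unique up to smooth equivalence. In any coordinates $(x,w)\in\K^c\times\K^{n-c}$ with $\p_w^2F(0)$ invertible, it is the restriction of $F$ to $\{\p_wF=0\}$.

\subsection{Two families}
The class $J_{10}$ consists of the germs smoothly equivalent to
\begin{equation}\label{J}
x^3+axy^4+by^6+Q(w)+\cdots,\qquad 4a^3+27b^2\ne0,
\end{equation}
where $x,y,w_i$ have weights $2,1,3$. Let $\cJ\subset J_{10}$ be given by $a\neq0$ if $\K=\CC$, and by $a<0$ if $\K=\R$. Over $\CC$, deforming to $\cJ$ and to $J_{10}$ are the same thing. Let $J_{10}^+$ be the real class given by $a>0$.

Let $\cS$ be the part of Arnold's class $S_{1,0}$ formed by the germs smoothly equivalent to
\begin{equation}\label{S}
x^2z+yz^2+2\beta y^3z+\alpha y^5+Q(w)+\cdots,\qquad \alpha\beta(\alpha-\beta^2)\ne0,
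\end{equation}
where $x,y,z,w_i$ have weights $\frac32,1,2,\frac52$. Let $\cS^+$ be the real class given by $\alpha>\beta^2$. Over $\CC$, the classes $J_{10}^+$ and $\cS^+$ are empty by convention.

\subsection{Three conditions}
Let $f\in\m_c^3$. Denote by $C,D,E$ its homogeneous parts of degrees $3,4,5$, which may vanish, and also the associated symmetric multilinear forms. For $e\in\K^c\setminus0$ put
\begin{equation}\label{B}
B_e(v,\tau)=3C(e,v,v)+4\tau D(e,e,e,v)+\tau^2E(e),\qquad (v,\tau)\in\K^c\oplus\K .
\end{equation}
Call $e$ \emph{special} if $C(e,e,\cdot)=0$ and $D(e)=0$. Then $(e,0)$ is in the kernel of $B_e$, and we view $B_e$ as a quadratic form on the $c$-dimensional space $(\K^c/\K e)\oplus\K$. In linear coordinates $(X,y)$ with $e=\p_y$, and with weights $(2,\dots,2,1)$, the vector $e$ is special exactly when
\begin{equation}\label{special}
f=yR(X)+y^3L(X)+\lambda y^5+\cdots,
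\end{equation}
with $R$ quadratic and $L$ linear. In that case $B_e=R(X)+\tau L(X)+\lambda\tau^2$.

An \emph{isotropic plane} of a quadratic form is a $2$-dimensional subspace on which it vanishes. Consider the following conditions on $f$.
\begin{itemize}
\item[(a)] There are a $3$-dimensional subspace $V\subset\K^c$ and $e\in V\setminus0$ such that the quadratic form $C(e,\cdot,\cdot)$ vanishes on $V$.
\item[(b)] For some special $e$, the form $B_e$ has an isotropic plane.
\item[(c)] For some special $e$ and some $u\notin\K e$, the cubic $C$ vanishes on $\langle e,u\rangle$, and the $B_e$-orthogonal of $(u,0)$ has dimension at least $3$.
\end{itemize}
Condition (a) says that $C|_V$ is invariant under translation by $e$. In other words, a plane section of the projective cubic is a cone with vertex $e$. A coordinate change $\mathrm{id}+\varphi_2+O(3)$, with $\varphi_2$ quadratic, preserves $C$ and the special vectors, and replaces $B_e(v,\tau)$ by $B_e(v+\tau\varphi_2(e),\tau)$ for special $e$. So the three conditions are invariant under smooth equivalence.

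\begin{lem}\label{line}
Let $e,u$ be independent vectors of a $4$-dimensional subspace $W$. If $C(u)=0$ and $C(e,e,\cdot)=C(e,u,\cdot)=0$ on $W$, then {\rm(a)} holds.
\end{lem}
\begin{proof}
The linear form $C(u,u,\cdot)$ vanishes at $e$ and $u$, hence on some $3$-dimensional $V\subset W$ containing them. The cubic $C|_V$ is singular along $\langle e,u\rangle$. It therefore equals $\ell_1^2\ell_2$ for linear forms $\ell_1,\ell_2$, and these have a common zero in $V\setminus 0$.
\end{proof}

\begin{lem}\label{five}
If $c\ge5$, then {\rm(a)} holds.
\end{lem}
\begin{proof}
We may take $c=5$. It suffices to find $e\ne0$ with $C(e)=0$ such that $C(e,\cdot,\cdot)$ vanishes on some $3$-dimensional subspace. Indeed, $e$ is then isotropic for this form, and all maximal isotropic subspaces have the same dimension. Over $\CC$, take a common zero of $C(e)$ and $\det C(e,\cdot,\cdot)$.

Let $\K=\R$. Condition (a) is closed in $C$, by compactness of the flag manifold, so we may assume that $C|_{\R^3}$ defines a smooth plane cubic. Its one-sided component lifts to a path in $\{C=0\}\cap S^4$ joining two antipodal points. The middle one of the five eigenvalues of $C(e,\cdot,\cdot)$ is a continuous odd function of $e$, so it vanishes somewhere on the path. There both indices of inertia are at most $2$, and the form vanishes on a $3$-dimensional subspace.
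\end{proof}

\section{Bi-Lipschitz invariants of the non-quadratic part}\label{inv}

We use the following facts from \cite[Lemmas 4.2, 4.3 and 4.5]{NRT}; the first goes back to \cite{HP2}. If $F\circ\varphi=G$ with $\varphi$ bi-Lipschitz, then
\begin{equation}\label{grad}
\|\nabla F\circ\varphi\|\sim\|\nabla G\|,
\end{equation}
the multiplicities agree, and $H_F$, $H_G$ are bi-Lipschitz equivalent. In particular the rank of the Hessian at a critical point is invariant. Over $\R$ so is its signature, because the set where a quadratic form of index $\nu$ is negative is a cone homotopy equivalent to $S^{\nu-1}$.

Let $f$ have multiplicity $m\ge3$ and an isolated critical point. We call a sequence of non-zero points $p_j\to0$ \emph{polar} if
\[
\|p_j\|\,\|\nabla f(p_j)\|\lesssim|f(p_j)|=o(\|p_j\|^m).
\]
It has \emph{exponent} $a$ if $f(p_j)\sim\|p_j\|^a$. The limit directions of a polar sequence are critical for $H_f$. Over $\R$, let $N_a^\pm(f)$ be the number of half-lines tangent to some polar sequence of exponent $a$ on which $\pm f>0$.

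\begin{thm}\label{invariants}
Let $f,g\in\m_c^3$ have isolated critical points, and suppose that $H_f$ and $H_g$ have finitely many critical lines. If $f+Q$ and $g+Q$ are bi-Lipschitz equivalent, then:
\begin{itemize}
\item[(i)] $H_f$ and $H_g$ are bi-Lipschitz equivalent;
\item[(ii)] the polar sequences of $f$ and $g$ have the same exponents, and over $\R$ we have $N_a^\pm(f)=N_a^\pm(g)$;
\item[(iii)] over $\R$, the germ $\{f\le0\}\setminus0$ is disconnected if and only if $\{g\le0\}\setminus0$ is.
\end{itemize}
\end{thm}
\begin{proof}
We start as in \cite[Theorem 5.1]{NRT}. Let $(f+Q)\circ\varphi=g+Q$, write $\varphi(x,0)=(\psi(x),\chi(x))$, and let $m$ be the multiplicity of $g$. By \eqref{grad}, $\|\chi\|+\|\nabla f\circ\psi\|\sim\|\nabla g\|$. Hence $\chi=O(\|x\|^2)$, $\|\psi(x)\|\sim\|x\|$, and
\begin{equation}\label{error}
g-f\circ\psi=Q\circ\chi=O(\|\nabla g\|^2)=o(\|x\|^m).
\end{equation}

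(i) Rescale as in \cite{Sa}. For some $t_j\to0^+$, the maps $\psi(t_jx)/t_j$ converge locally uniformly to a map $\psi_0:\K^c\to\K^c$. It is a bi-Lipschitz embedding because $\chi=O(\|x\|^2)$. It is onto, being proper and open. By \eqref{error}, $f$ has multiplicity $m$ and $H_f\circ\psi_0=H_g$.

(ii) On a polar sequence $p_j$ of $g$ we have $\|\nabla g\|^2=o(g)$, so $f(\psi(p_j))/g(p_j)\to1$. Thus $\psi(p_j)$ is polar for $f$, with the same exponent and sign.

Now let $\K=\R$ and let $\ell$ be a critical half-line of $H_g$. On $\ell$ we have $\nabla f\circ\psi=o(\|\psi\|^{m-1})$, so all limit directions of the arc $\psi(\ell)$ are critical for $H_f$. They form a connected finite set, hence the arc is tangent to a single half-line $\ell'$. Since $\psi$ is Lipschitz, it takes sequences tangent to $\ell$ to sequences tangent to $\ell'$. Moreover $\ell'=\psi_0(\ell)$, so $\ell\mapsto\ell'$ is injective. This gives $N_a^\pm(g)\le N_a^\pm(f)$, and we conclude by symmetry.

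(iii) The groups $H_k(\{f\le0\},\{f\le0\}\setminus0)$ are topological invariants of $f$. By the shifting theorem of Gromoll and Meyer \cite{GM}, adding $Q$ to a germ with an isolated critical point shifts these groups in degree by the index of $Q$. So they are the same for $f$ and $g$. By the local conic structure, the group with $k=1$ is non-zero exactly when $\{f\le0\}\setminus0$ is disconnected.
\end{proof}

\section{Lipschitz modality of $\cJ$ and $\cS$}\label{modal}

For $\cJ$ the next result is essentially contained in \cite{HP1,HP2} and \cite[Theorem 6.4]{NRT}. The same idea handles both families.

\begin{thm}\label{modality}
A finitely determined germ that deforms to $\cJ$ or to $\cS$ is Lipschitz modal.
\end{thm}
\begin{proof}
Let $F=F_0+\cdots$ be as in \eqref{J} or \eqref{S}, and let $d=6$ or $5$ be the weight of $F_0$. Denote by $X$ the variables other than $y$; their weights $\omega_i$ exceed $1$. On $\{\p_XF_0=0,\ y\ne0\}$ the function $F_0/y^d$ takes two distinct non-zero values $\kappa_1,\kappa_2$. For $\cJ$ they are the critical values of $x^3+ax+b$. For $\cS$ they are $\alpha-\beta^2$, taken where $x=0$, $z=-\beta y^2$, and $\alpha$, taken where $z=0$, $x^2=-2\beta y^3$. The origin is the only critical point of $F_0$.

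Consider sequences of non-zero points $p_j\to0$ with
\begin{equation}\label{small}
\|\nabla F(p_j)\|\lesssim\|p_j\|^{d-1}.
\end{equation}
Let $\Theta(F)$ be the set of limits of $F(p_j)/F(p_j')$, where both sequences satisfy \eqref{small} and $\|p_j-p_j'\|=o(\|p_j\|)$. By \eqref{grad}, this set is a bi-Lipschitz invariant. We claim that
\begin{equation}\label{theta}
\kappa_1/\kappa_2\in\Theta(F)\subset\{1,\kappa_1/\kappa_2,\kappa_2/\kappa_1\}.
\end{equation}

Write $p_j=(X_j,y_j)=\rho_j\cdot\hat p_j$ with $\|\hat p_j\|=1$. After passing to a subsequence, $\hat p_j\to\hat p=(\hat X,\hat y)$. Then $\|p_j\|/\rho_j\to|\hat y|$ and $\rho_j^{\omega_i-d}\p_{X_i}F(p_j)\to\p_{X_i}F_0(\hat p)$, and similarly for $\p_y$. So \eqref{small} gives $\p_XF_0(\hat p)=0$, and also $\p_yF_0(\hat p)=0$ if $\hat y=0$. Therefore $\hat y\ne0$, $\|p_j\|\sim y_j$, and $F(p_j)/y_j^d$ tends to $\kappa_1$ or $\kappa_2$. For two sequences as above $y_j/y_j'\to1$, and the inclusion follows.

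Next choose $\sigma=\pm1$, with $\sigma\beta<0$ in the case of real $\cS$. The function $F_0(\cdot,\sigma)$ has non-degenerate critical points with values $\kappa_1\sigma^d$ and $\kappa_2\sigma^d$. They persist for $X\mapsto\rho^{-d}F(\rho\cdot(X,\sigma))$ when $\rho$ is small. This gives two points with $y=\sigma\rho$, $X=o(\rho)$, $\p_XF=0$ and $\p_yF=O(\rho^{d-1})$. The ratio of the values of $F$ at these points tends to $\kappa_1/\kappa_2$, which proves \eqref{theta}.

For $F+sy^d$ the ratio becomes $(\kappa_1+s)/(\kappa_2+s)$, an injective function of $s$. So a bi-Lipschitz class contains at most three of these germs with $s$ small. Every open set of $k$-determined jets that meets $\cJ\cup\cS$ thus meets infinitely many classes.
\end{proof}

\section{Bi-Lipschitz triviality on the blow-up}\label{triv}

Let $f\in\m_c^3$ have multiplicity $m$. By a \emph{singular point} of $H_f$ we mean a point of $\PP(\K^c)$ where $\nabla H_f=0$. Given $e\in\PP(\K^c)$, take linear coordinates in which $e$ is the $y$-axis, and form the strict transform
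\[
g(X,y)=y^{-m}f(yX,y).
\]
We call $f$ \emph{tame at $e$}, for positive rational weights $\omega_i$ of $X_i$ and $\omega_y$ of $y$, if $g=g_0+\cdots$ with $g_0$ quasihomogeneous of weight $1$, and
\[
\{\p_Xg_0=y\p_yg_0=0\}=\{0\}\ \text{ in }\CC^c,\qquad \sum_i(1-2\omega_i)<\omega_y .
\]
The following principal parts satisfy both requirements. Here $\lambda\neq0$, and $R$ is a non-degenerate quadratic form in zero or more variables $v$ of weight $\frac12$.
\begin{equation}\label{models}
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l}
g_0&\text{weights}\\ \hline
R(v)+\lambda y^k&\omega_y=1/k\\
\pm x^k+R(v)+\lambda y&\omega_x=1/k,\ \omega_y=1\\
x^3+R(v)+\lambda xy&\omega_x=1/3,\ \omega_y=2/3\\
x^3+R(v)+\lambda y^2&\omega_x=1/3,\ \omega_y=1/2\\
z^2+x^2z+\lambda y&\omega_x=1/4,\ \omega_z=1/2,\ \omega_y=1\\
z^2+x^2z+\lambda xy&\omega_x=1/4,\ \omega_z=1/2,\ \omega_y=3/4
\end{array}
\end{equation}

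\begin{thm}\label{trivial}
Let $f_t=(1-t)f_0+tf_1$, $t\in[0,1]$, have constant multiplicity $m$. Let $\Sigma\subset\PP(\K^c)$ be a finite, possibly empty, set containing the singular points of every $H_{f_t}$. Suppose that every $f_t$ is tame at each point of $\Sigma$, with coordinates and weights independent of $t$. Then $f_0$ and $f_1$ are bi-Lipschitz equivalent.
\end{thm}
\begin{proof}
Fix $e\in\PP(\K^c)$ and $t_0\in[0,1]$, and let $g(X,y,t)$ be the strict transform at $e$. In the local ring of analytic germs at $(0,0,t_0)$ we claim that
\begin{equation}\label{member}
\p_tg\in I:=(\p_Xg,\ mg+y\p_yg).
\end{equation}
If $e\notin\Sigma$, one of the generators is a unit.

Let $e\in\Sigma$. By Euler's relation, the initial forms of the generators at $t=t_0$ generate the ideal $(\p_Xg_0,\,y\p_yg_0)$. They form a regular sequence with weights $1-\omega_i$ and $1$. The quotient by this ideal therefore lives in weights at most
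\[
\sum(1-2\omega_i)+1-\omega_y<1.
\]
So for each weight $d\ge1$, the linear map that combines the initial forms with quasihomogeneous multipliers is onto the polynomials of weight $d$ at $t=t_0$. It has a right inverse analytic in $t$ near $t_0$. Hence every monomial in $(X,y)$ of weight $d\geq1$ lies in $I$, modulo terms of higher weight. Let $M$ be the ideal generated by these monomials. Finitely many iterations give $M\subset I+(X,y)M$, and Nakayama's lemma gives $M\subset I$. As $\p_tg\in M$, this proves \eqref{member}.

By \eqref{member} there are analytic $a_i,b$ with
\[
\p_t(y^mg)=\Big(\sum a_i\p_{X_i}+b\,y\p_y\Big)(y^mg).
\]
In the original coordinates $p=(x,y)=(yX,y)$, the vector field on the right is
\[
\xi=\sum a_i(x/y,y,t)\,y\,\p_{x_i}+b(x/y,y,t)\Big(\sum x_i\p_{x_i}+y\p_y\Big).
\]
For small $p\ne0$ in a cone around $e$ and $t$ near $t_0$, it satisfies $\p_tf_t=\xi f_t$, $\|\xi\|\lesssim\|p\|$ and $\|\p_p\xi\|\lesssim1$.

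Glue finitely many such fields by a smooth partition of unity on $\PP(\K^c)\times[0,1]$. The $p$-derivatives of the partition functions are $O(1/\|p\|)$, so the three properties persist. Extended by zero at the origin, the resulting field is continuous and uniformly Lipschitz in $p$. The flow of $\p_t-\xi$ preserves $f_t$ and is bi-Lipschitz by Gronwall's lemma.
\end{proof}

We say that two germs are \emph{joined} if they are connected by finitely many segments as in Theorem \ref{trivial}. For example, a coefficient $\lambda$ in \eqref{models} can be moved in this way to $1$ over $\CC$, and to its sign over $\R$.

\begin{lem}\label{exponent}
If $f$ is tame at $e$, every polar sequence tangent to $e$ has exponent $m+1/\omega_y$. If $g_0=h(X)+\lambda y^k$, then $f/y^{m+k}\to\lambda$ along it.
\end{lem}
\begin{proof}
In the chart of the blow-up, the sequence satisfies $\|\p_Xg\|\lesssim g$. Write its points as $\rho_j\cdot\hat p_j$ with $\|\hat p_j\|=1$, so that $g\lesssim\rho_j$. At any limit point $(\hat X,\hat y)$ of the $\hat p_j$ we get $\p_Xg_0=0$. Tameness and Euler's relation then give $g_0(\hat X,\hat y)=\omega_y\hat y\,\p_yg_0(\hat X,\hat y)\ne0$. Thus $g\sim\rho_j\sim|y|^{1/\omega_y}$. If $g_0=h(X)+\lambda y^k$, then moreover $\hat X=0$.
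\end{proof}

The next fact is known from \cite{HP2}; see the introduction of \cite{NRT}.

\begin{lem}\label{Jplus}
Every germ in $J_{10}^+$ is bi-Lipschitz equivalent to $x^3+xy^4+Q$.
\end{lem}
\begin{proof}
Let $f_t$ be the segment from the non-quadratic part $x^3+axy^4+by^6+\cdots$ to $x^3+xy^4$, and put $\rho^4=x^2+y^4$. Then $\p_xf_t\sim\rho^4$, and all terms of $\p_tf_t$ have weight at least $6$. So $u=\p_tf_t/\p_xf_t$ satisfies $u\lesssim\rho^2$, $\p_xu\lesssim1$ and $\p_yu\lesssim\rho$. Now integrate $\p_t-u\p_x$.
\end{proof}

\section{Classification of Lipschitz simple germs}\label{class}

\subsection{Adjacencies}
Consider a germ $P(x,y^2)+Q(w)+\cdots$ with the weights of \eqref{J}, where $P$ is a binary cubic. Write $P(x,1)=\sum\kappa_ix^i$ and $\Delta=\kappa_2^2-3\kappa_1\kappa_3$. When $\kappa_3\ne0$, a substitution $x\mapsto sx+s'y^2$ turns $P(x,1)$ into $x^3+ax+b$ with $3a=-s^4\Delta$. Perturbing $P$, we obtain:
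\begin{itemize}
\item[$(*)$] the germ deforms to $\cJ$, unless $\K=\R$ and $\Delta<0$, in which case it lies in $J_{10}^+$.
\end{itemize}
This is a version with signs of \cite[Lemma 8.2]{NRT}.

\begin{prop}\label{sufficient}
If $f\in\m_c^3$ satisfies {\rm(a)}, or satisfies {\rm(b)} and is not in $J_{10}^+$, then it deforms to $\cJ$. If it satisfies {\rm(c)}, it deforms to $\cJ$ or to $\cS^+$.
\end{prop}
\begin{proof}
(a) We adapt Brieskorn's deformation of $U_{12}$ \cite{Br}, also used in \cite{NRT}. Add small multiples of the squares of the coordinates defining $V$, and pass to the non-quadratic part. This reduces us to $c=3$ and $C=P(x,z)$. Choose coordinates so that $\p_x$ is a root of $P$. After a perturbation, this root is simple and the coefficient $\lambda$ of $y^4$ is non-zero. Over $\R$ the polynomial $P(x,1)$ then has $\Delta>0$.

Give $x,y,z$ the weights $2,1,2$. The terms of weight $5$ are $y^3(\ell(x,z)+\lambda'y^2)$ with $\ell$ linear. The substitution $y\mapsto y-(\ell+\lambda'y^2)/4\lambda$ removes them and leaves
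\[
f=\lambda y^4+\tilde P(x,z,y^2)+\cdots,
\]
where $\tilde P$ is a ternary cubic with $\tilde P(x,z,0)=P$. Add $\lambda(2tzy^2+t^2z^2)$, and use $w=y^2+tz$ as a coordinate in place of $z$. With the weights of \eqref{J} we get
\[
\lambda w^2+\tilde P(x,-y^2/t,y^2)+\cdots.
\]
Up to scaling the polynomial and its variable, $\tilde P(x,-1/t,1)$ is $\tilde P(x,1,-t)$, which tends to $P(x,1)$. So $(*)$ gives a deformation to $\cJ$ for all small $t\ne0$.

(b) If the isotropic plane lies in $\{\tau=0\}$, then (a) holds. Otherwise it is spanned by vectors $(u,0)$ and $(\zeta,1)$. In \eqref{special} substitute $X\mapsto X+y^2\zeta$, and write $X=(x,w)$ with $u=\p_x$. The monomials $x^2y$, $xy^3$, $y^5$ are now absent. With the weights of \eqref{J},
\[
f=P(x,y^2)+\sum_iw_i(\alpha_ixy+\beta_iy^3)+\cdots.
\]
For $c=2$ apply $(*)$. For $c\ge3$, perturb so that $\alpha_1\ne0$, add $\sum t_iw_i^2$ with small $t_i\ne0$, and complete squares. This replaces $P(x,1)$ by $P(x,1)-\sum(\alpha_ix+\beta_i)^2/4t_i$. Over $\R$ we have $\Delta\to+\infty$ as $t_1\to0$, so $(*)$ again gives a deformation to $\cJ$.

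(c) The orthogonal of $(u,0)$ contains $(u,0)$. If it lies in $\{\tau=0\}$, then (a) holds by Lemma \ref{line}. Otherwise it contains independent vectors $(u,0),(u',0),(\zeta,1)$. Substitute $X\mapsto X+y^2\zeta$, and write $X=(x,z,w)$ with $u=\p_x$, $u'=\p_z$. The monomials $x^3,x^2y,xyz,xy^3$ are now absent. They are the only monomials allowed by \eqref{special} that have weight less than $5$ for the weights of \eqref{S}. For those weights,
\[
f=\kappa_1x^2z+\kappa_2x^2y^2+\kappa_3yz^2+\kappa_4y^3z+\kappa_5y^5+\sum\alpha_ixyw_i+\cdots.
\]
Add $\sum t_iw_i^2$, complete squares, and perturb the $\kappa_i$ generically. The substitution $z\mapsto z-\kappa_2y^2/\kappa_1$ and a scaling of $y,z$ give \eqref{S}. So $f$ deforms to $\cS$.

Finally, the non-quadratic part of \eqref{S} has the special vector $\p_y$, with $B_{\p_y}=z^2+2\beta z\tau+\alpha\tau^2$ as a form in $(x,z,\tau)$. Outside $\cS^+$ this form has an isotropic plane. Hence the germs of $\cS\setminus\cS^+$ deform to $\cJ$, by part (b).
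\end{proof}

\begin{prop}\label{necessary}
Let $F=f+Q$ with $f\in\m_c^3$.
\begin{itemize}
\item[(i)] If $F$ deforms to $J_{10}$, then $f$ satisfies {\rm(a)} or {\rm(b)}.
\item[(ii)] If $F$ deforms to $\cS$, then $f$ satisfies {\rm(a)} or {\rm(c)}.
\item[(iii)] If $F\in J_{10}^+$, it deforms neither to $\cJ$ nor to $\cS$.
\end{itemize}
\end{prop}
\begin{proof}
Let $G\in\m_n^2$ have homogeneous parts $A,C,D,E$ of degrees $2,3,4,5$. Define $B_e$ on $\K^n\oplus\K$ by \eqref{B}, and put
\[
\Lambda_e(v,\tau)=2A(v,\cdot)+3\tau C(e,e,\cdot).
\]
Call $(e,v)$ \emph{flat} if $\nabla G=O(s^3)$ along the arcs $\gamma(s)=se+s^2v+O(s^3)$. For a flat pair, the coefficient of $s^2$ in $\nabla G(\gamma)$ gives $\Lambda_e(v,1)=0$. Also, $G(\gamma)$ modulo $s^6$ depends only on $(e,v)$, and its coefficient of $s^5$ is $B_e(v,1)$.

For \eqref{J}, the pairs $(\p_y,v)$ with $v\in\langle\p_x,\p_y\rangle$ are flat, and the coefficient of $s^5$ is zero. For \eqref{S}, the pairs $(\p_y,v)$ with $v\in\langle\p_x,\p_y,\p_z\rangle$ are flat, the coefficient of $s^5$ depends only on the $z$-component of $v$, and $C$ vanishes on $\langle\p_x,\p_y\rangle\subset\ker A$.

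A coordinate change acts linearly on $e$ and, for fixed $e$, affinely on $v$, with the same linear part. It preserves $C|_{\ker A}$. Let $\Pi$ be the span of the vectors $(v,1)$ just described. In arbitrary coordinates we obtain the following properties, for $G\in J_{10}$ and $G\in\cS$ respectively.
\begin{itemize}
\item[(J)] There are $e\ne0$ and a $3$-dimensional $\Pi\subset\ker\Lambda_e$ containing $(e,0)$, with $B_e|_\Pi=0$.
\item[(S)] There are independent $e,u$ and a $4$-dimensional $\Pi\subset\ker\Lambda_e$ such that $(e,0),(u,0)\in\ker(B_e|_\Pi)$ and $C$ vanishes on $\langle e,u\rangle$.
\end{itemize}
These properties survive replacing $e$ by $\lambda e$ and $\Pi$ by its image under $(v,\tau)\mapsto(v,\tau/\lambda^2)$. So we may take $e$ of norm $1$, and $e,u$ orthonormal. By compactness, (J) and (S) are closed conditions on $j^5G$. Hence $F$ satisfies (J) in case (i), and (S) in case (ii).

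For $F=f+Q$, the forms $A$ and $C$ involve disjoint variables. The equation $\Lambda_e(v,\tau)=0$ thus means that $v\in\K^c$ and $\tau C(e,e,\cdot)=0$. If $\Pi\subset\{\tau=0\}$, then (J) gives (a) directly, and (S) gives (a) by Lemma \ref{line}. Otherwise $\Pi$ contains some $(v,1)$, so $C(e,e,\cdot)=0$. The orthogonality of $(e,0)$ and $(v,1)$ reads $3C(e,e,v)+2D(e)=0$. So $e$ is special, and (J), (S) give (b), (c) respectively. This proves (i) and (ii).

In (iii) we have $c=2$, so $F$ does not deform to $\cS$, by (ii). Write $f=x^3+axy^4+by^6+\cdots$ with $a>0$, and suppose that $j^6F_j\to j^6F$ with $F_j\in\cJ$. The restrictions $f_j(x,y)$ of $F_j$ to $\{\p_wF_j=0\}$ are the non-quadratic parts of the $F_j$. So $f_j\in\cJ$ and $j^6f_j\to j^6f$. After linear changes tending to the identity, every $f_j$ has cubic part $x^3$. A coordinate change taking $f_j$ to the form \eqref{J} must then be $(x+sy^2+\cdots,\ s'y+\cdots)$, with weights $2,1$. Thus $f_j=P_j(x,y^2)+\cdots$, where $P_j$ has $\Delta>0$. In the limit $-3a\ge0$, a contradiction.
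\end{proof}

\subsection{Normal forms}
Tables \ref{complex} and \ref{real} list non-quadratic parts. We write $v^2$ for the sum of the squares of the coordinates of $v$, and put
\[
P_0=w^3,\qquad P_2=xw^2,\qquad P_4=xzw,\qquad P_6=x^3-3xz^2.
\]
By Schl\"afli and Klein (see \cite[Section 1]{ACT}), the space of smooth real cubic surfaces has five connected components. The real loci are $\R P^2$ with $0,1,2$ or $3$ handles, and $\R P^2\sqcup S^2$. We fix cubic forms $\Gamma_0,\dots,\Gamma_4$ representing the components.

\begin{table}[ht]
\caption{Complex normal forms}\label{complex}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|}\hline
Name&Lipschitz normal form&Corank\\ \hline
$A_1$; $A_k$, $k\ge2$&$0$;\quad $x^{k+1}$&$0$; $1$\\ \hline
$D_k$, $k\ge4$&$x^2y+y^{k-1}$&\\
$E_6$, $E_7$, $E_8$&$x^3+y^4$,\quad $x^3+xy^3$,\quad $x^3+y^5$&2\\
$X_9$, $Z_{11}$, $W_{12}$&$x^4+y^4$,\quad $x^3y+y^5$,\quad $x^4+y^5$&\\
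$T_{2,4,5}$, $T_{2,5,5}$&$x^2y^2+x^4+y^5$,\quad $x^2y^2+x^5+y^5$&\\ \hline
$P_8$&$x^3+y^3+z^3$&\\
$T_{p,q,r}$&$xyz+x^p+y^q+z^r$,\quad $3\le p\le q\le r\le5$, $r>3$&3\\
$Q_{10}$, $Q_{11}$&$x^3+yz^2+y^4$,\quad $x^3+yz^2+xy^3$&\\
$S_{11}$, $S_{12}$&$x^2z+yz^2+y^4$,\quad $x^2z+yz^2+xy^3$&\\ \hline
$O_{16}$&$x^3+y^3+z^3+w^3$&4\\
$O_{17}$&$y(x^2+z^2-w^2)+P_6+y^4$&\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Real normal forms}\label{real}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|}\hline
Row&Lipschitz normal form&Corank $c$\\ \hline
0&$0$;\quad $\pm x^r$, $r\ge3$ (sign $+$ if $r$ is odd)&$0$; $1$\\ \hline
1&$x^2y\pm y^3$,\quad $\pm(x^4+y^4)$,\quad $x^4-y^4$,\quad $xy(x^2-y^2)$&2\\
 &$y(x^2+z^2)\pm y^3$&3\\
 &$\Gamma_0,\dots,\Gamma_4$&4\\ \hline
2&$\pm x^2(y^2\pm x^2)+y^5$,\quad $\pm x^2y^2+x^5+y^5$,\quad $x^3y+y^5$,\quad $\pm x^4+y^5$&2\\ \hline
3&$yv^2\pm y^r$,\quad $r\ge4$, $v\in\R^{c-1}$&2, 3, 4\\ \hline
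4&$x^3+yv^2\pm y^4$,\quad $x^3+yv^2\pm xy^3$,\quad $x^3+yv^2+y^5$,\quad $v\in\R^{c-2}$&2, 3, 4\\ \hline
5&$x^2z+yz^2\pm y^4$,\quad $x^2z+yz^2+xy^3$&3\\ \hline
6&$xyz\pm x^p\pm y^q\pm z^r$,\quad $3\le p\le q\le r\le5$, $r>3$&3\\ \hline
7&$y(x^2+z^2-w^2)+P_k\pm y^4$,\quad $k=0,2,4,6$&4\\
 &$y(x^2+z^2-w^2)+P_0+y^5$&\\ \hline
8&$x^3+xy^4$&2\\ \hline
\end{tabular}
\end{table}

The signs in Table \ref{real} are independent, with the following exceptions. In row 4 with $c=2$, the sign of $xy^3$ is $+$. In row 6, if $p,q,r$ are all odd, the three signs are equal. Otherwise, in row 6, the odd powers have sign $+$, and among the fourth powers the signs $+$ come first. Some real normal forms have non-isolated complex critical points; they serve only as representatives of bi-Lipschitz classes.

\begin{prop}\label{reduction}
Let $f\in\m_c^3$ be finitely determined and satisfy none of {\rm(a)}, {\rm(b)}, {\rm(c)}. Then $f$ is bi-Lipschitz equivalent to a germ of the table for $\K$. For a given bound on $\mu(f)$, only finitely many entries occur.
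\end{prop}
\begin{proof}
The case $c\le1$ is clear, and $c\le4$ by Lemma \ref{five}. Let $c\geq2$. If $C=0$, then $c=2$ because (a) fails. In that case $D\ne0$, since otherwise a root $e$ of the quintic $E$ would be special with $B_e=0$. So $H=H_f$ is a cubic or a binary quartic. The cases below are numbered as the rows of Table \ref{real}. Tameness is always read off from \eqref{models}.

We use the elementary fact that the real binary forms of a given degree with exactly $k$ real roots, all simple, form a connected set if $k>0$. If $k=0$ they form two opposite convex cones.

\smallskip
\emph{Case 1: $H$ has no singular point.} With $\Sigma=\emptyset$ we join $f$ to $H$, and $H$ to any form in the same component of the open set of forms without singular points. Over $\CC$ this set is connected. Over $\R$ we may first move $H$ so that it has no complex singular point either. Row 1 then follows from the fact on binary forms, the two types of smooth real plane cubics, and the five types of smooth real cubic surfaces.

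\smallskip
\emph{Case 2: $H$ is a binary quartic with a multiple root.} A linear change makes $H$ one of
\[
\pm x^2(y^2\pm x^2),\qquad \pm x^2y^2,\qquad x^3y,\qquad \pm x^4.
\]
Each multiple root $e$ is special with $B_e=E(e)\tau^2$, so $E(e)\ne0$. Thus $f$ is joined to $H\pm y^5$, or to $H\pm x^5\pm y^5$ if $H=\pm x^2y^2$. Changing signs of coordinates removes the signs of the fifth powers.

\smallskip
In the remaining cases $H=C$ has a singular point $e=\p_y$, so $C=yR(X)+P(X)$ with $R$ quadratic and $P$ cubic. Any other singular point projects to a common zero of $R$ and $P$. As (a) fails, $R$ has no isotropic plane. So there are three possibilities: $R$ is anisotropic; its kernel is a line and it is anisotropic modulo that line; or it is non-degenerate and isotropic. After a linear change, and $y\mapsto-y$ if necessary, an anisotropic form becomes $v^2$. Over $\CC$ it has at most one variable.

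\smallskip
\emph{Case 3: $X=v$ and $R=v^2$.} Solve $\p_vg=0$ as $v=\phi(y)$, and substitute $v\mapsto v+y\phi(y)$ in $f$. Then $f-f(0,y)$ lies in the square of the ideal $(v)$. By finite determinacy $f(0,y)$ has a leading term $\lambda y^r$, with $4\le r\le\mu(f)+1$. We get $g_0=v^2+\lambda y^{r-3}$, and $f$ is joined to $yv^2\pm y^r$.

\smallskip
\emph{Case 4: $X=(x,v)$, $R=v^2$ and $P(\p_x)\ne0$.} Scale $x$ so that $P(\p_x)=1$. As long as this holds, $R$ and $P$ have no common zero. If $y^4$ occurs in $f$, then $f$ is joined to $x^3+yv^2\pm y^4$. If it does not but $xy^3$ does, then $f$ is joined to $x^3+yv^2\pm xy^3$.

If neither occurs, a substitution $v\mapsto v+y^2\zeta$ gives $B_e=v^2+\lambda\tau^2$, with $\p_x$ in its kernel. Since (b) fails, $v^2+\lambda\tau^2$ is anisotropic in $(v,\tau)$. So $\lambda\ne0$, and for $c\ge3$ we have $\K=\R$ and $\lambda>0$. Then $f$ is joined to $x^3+yv^2+\lambda y^5$, and we normalize $\lambda$. For $c=2$, the change $y\mapsto-y$ removes the signs of $xy^3$ and $y^5$.

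\smallskip
\emph{Case 5: $X=(x,v)$, $R=v^2$ and $P(\p_x)=0$.} Here $c\ne2$ because $C\ne0$, and $c\neq4$ by Lemma \ref{line}. Write $v=z$. The monomial $x^2z$ occurs in $C$, for otherwise $z^2$ divides $C$ and (a) holds. A linear change gives $C=x^2z+yz^2$, whose only singular point is $e$. If neither $y^4$ nor $xy^3$ occurred in $f$, then (c) would hold with $u=\p_x$. So $f$ is joined to $C\pm y^4$ or to $C\pm xy^3$. The last sign is removed by $x\mapsto-x$.

\smallskip
\emph{Case 6: $c=3$, and $R$ is non-degenerate and isotropic.} A linear change gives $C=xyz+\alpha x^3+\beta y^3$. Its singular points are the coordinate axes whose cubes do not occur. The substitution $y\mapsto y-sz^2$ changes $D$ by $-s(xz^3+3\beta y^2z^2)$. This and the five analogous substitutions remove $xz^3$ and the five monomials obtained from it by permuting the variables.

At the $z$-axis we now have $g=X_1X_2+\lambda z+\lambda'z^2+O(3)$. Since (b) fails, $(\lambda,\lambda')\ne(0,0)$. The same holds at the other singular points. Hence $f$ is joined to the sum of $xyz$ and the lowest pure powers of $x,y,z$ in $f$, which have exponents at most $5$. We move their coefficients to $\pm1$. Permutations, and sign changes of two coordinates at a time, give the stated conventions.

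\smallskip
\emph{Case 7: $c=4$, and $R$ is non-degenerate and isotropic.} We may take $R=x^2+z^2-w^2$. Parametrize the conic $R=0$. Restriction to it maps ternary cubics linearly onto binary sextics; let $\bar P$ be the image of $P$. If $\bar P$ had a multiple root, let $V$ be spanned by $e$ and the tangent line to the conic at that root. Then $C|_V=\ell_1^2\ell_2$, and (a) would hold. So all roots of $\bar P$ are simple. Let $k$ be their number.

For any cubic $P$ with this property, $e$ is the only singular point of $yR+P$. Indeed, at another one we would have $R=P=0$ and $\nabla P=-y\nabla R$, which gives a multiple root. Thus $P$ can be moved to $P_k$ without creating singular points, after $X\mapsto-X$ if necessary. If $e$ is not special, $f$ is joined to $yR+P_k\pm y^4$.

If $e$ is special, a substitution $X\mapsto X+y^2\zeta$ gives $B_e=R+\lambda\tau^2$. The failure of (b) forces $\K=\R$ and $\lambda>0$. The failure of (c) forces $k=0$, because the dimension condition in (c) is automatic for $c=4$. So $f$ is joined to $yR+P_0+y^5$.

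\smallskip
Over $\CC$ all signs can be taken to be $+$, and the seven cases give Table \ref{complex}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{criterion}
Let $F\in\m_n^2$ be a finitely determined real or complex germ with non-quadratic part $f$. The following are equivalent:
\begin{itemize}
\item[(1)] $F$ is Lipschitz modal;
\item[(2)] $F$ deforms to $\cJ$, or $\K=\R$ and $F$ deforms to $\cS^+$;
\item[(3)] $F\notin J_{10}^+$, and $f$ satisfies one of {\rm(a)}, {\rm(b)}, {\rm(c)}.
\end{itemize}
\end{thm}
\begin{proof}
Propositions \ref{sufficient} and \ref{necessary} show that (2) and (3) are equivalent, and Theorem \ref{modality} shows that (2) implies (1). Suppose that (2) fails. Then for large $k$ it fails for all polynomials in a neighbourhood of $j^kF$, and so does (3). We may assume that these polynomials have Milnor number at most $\mu(F)$. The non-singular ones form a single class. The others fall into finitely many classes by Lemma \ref{Jplus} and Proposition \ref{reduction}. So $F$ is Lipschitz simple.
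\end{proof}

\begin{thm}\label{lists}
Every Lipschitz simple germ in $\m_n^2$ is bi-Lipschitz equivalent to $f_*+Q$ for exactly one entry $f_*$ of Table \ref{complex} (if $\K=\CC$) or Table \ref{real} (if $\K=\R$). Here $Q$ is a non-degenerate quadratic form in the remaining variables, unique up to linear equivalence. Conversely, every such $f_*+Q$ is bi-Lipschitz equivalent to a Lipschitz simple germ.
\end{thm}
\begin{proof}
A normal form exists by Theorem \ref{criterion}, Lemma \ref{Jplus} and Proposition \ref{reduction}. The corank and $Q$ are invariant by Section \ref{inv}.

\smallskip
\emph{Every entry occurs.} This is clear for $c\le1$ and for row 8. We treat each complex entry with the row of the case that produced it.

The entries of rows 1--7 satisfy neither (b) nor (c). For $c=2$ this only says that $B_e\ne0$ for special $e$. For $c\ge3$, the forms $B_e$ that occur are:
\begin{itemize}
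\item $v^2$ and $v^2\pm\tau^2$ in row 3, over $\R$;
\item $v^2\pm x\tau$ in row 4, and also $v^2+\tau^2$ over $\R$;
\item non-degenerate ternary forms in rows 5 and 6;
\item a real form of signature $(3,1)$ in row 7.
\end{itemize}
None has an isotropic plane. A line of the cubic passes through a special point only in rows 5 and 6, and there the orthogonal in (c) has dimension $2$.

For $c\le3$ condition (a) visibly fails. For $c=4$ we arrange this by a small change of the cubic part: an arbitrary change in row 1, and a change of $P$ in $yR+P$ in rows 3, 4 and 7. Let $(V,e')$ be a flag as in (a). In rows 3, 4 and 7 the singular point $e$ does not lie in $V$. Otherwise, either $e'\in\K e$ and $R$ has an isotropic plane, or $C|_V$ is singular along $\langle e,e'\rangle$. The latter gives a common zero of $R$ and $P$, which in row 7 is a multiple root of $\bar P$. All of this is excluded.

So in every case $C|_V$ ranges affinely over all ternary cubics as $P$ (in row 1, $C$) varies. Being a cone with vertex $e'$ imposes six independent conditions. Since the flags form a manifold of dimension five, (a) fails for a generic choice.

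Finally, add generic terms of high degree to make the germ finitely determined. It is then Lipschitz simple by Theorem \ref{criterion}, and the proof of Proposition \ref{reduction} takes it back to $f_*$. In particular every entry has an isolated critical point over $\K$, so Theorem \ref{invariants} applies to the entries.

\smallskip
\emph{Polar sequences of the entries.} If the $y$-axis is a singular point of $H_{f_*}$ and $f_*$ contains $\pm y^r$, then this axis carries polar sequences, on both half-axes over $\R$. By Lemma \ref{exponent}, all polar sequences tangent to it have exponent $r$ and, over $\R$, the sign of $\pm y^r$. The same holds for the other axes.

For $x^3+yv^2\pm xy^3$ the only exponent is $9/2$, attained on the curve $v=3x^2\pm y^3=0$. For $x^2z+yz^2+xy^3$ the only possible exponent is $13/3$. The real germ $f_*=x^3+xy^4$ has no polar sequence, since $f_*\lesssim x\,\p_xf_*$, while $x=o(\|p\|)$ on any sequence tangent to the $y$-axis.

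\smallskip
\emph{Uniqueness over $\CC$.} The Milnor number is a topological invariant \cite{Mi}. It equals the subscript in the name, or $p+q+r-1$ for $T_{p,q,r}$. By Theorem \ref{invariants}(i), the multiplicity of $f_*$ and the number of singular points of $H_{f_*}$ are invariant too. Together with the corank, they separate all entries except the pairs $(D_k,E_k)$, $(T_{3,3,5},Q_{10})$ and $(Q_{11},S_{11})$. In the first, the forms $x^2y$ and $x^3$ have different numbers of lines. In the other two, the exponents are $(5,4)$ and $(9/2,4)$.

\smallskip
\emph{Uniqueness over $\R$.} We first check that different forms $H=H_{f_*}$ are inequivalent. An equivalence preserves the degree, the homology of the link of $\{H=0\}$ and the number of critical lines. At non-zero critical points it also preserves the multiplicity and the signature of the Hessian. For $c\le2$ these data suffice, together with the signs taken by $H$.

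For $c=3,4$, the forms of row 1 have no critical lines and are separated by their links. For the other forms, the Hessian at a non-zero critical point is semidefinite of rank $c-1$ in row 3, semidefinite of rank $c-2$ in rows 4 and 5, and indefinite in rows 6 and 7. For $c=3$, the link has Euler characteristic $0$ in row 4 and $-2$ in row 5. In row 6, the number of critical lines is the number of exponents greater than $3$, and it determines $H$ up to a linear change. In row 7, projection from $e$ decomposes the projective surface into the complement of a conic in $\R P^2$, $k$ affine lines and a point. The link therefore has Euler characteristic $2(2-k)$, which determines $k$.

For a given $H$, the numbers $N_a^\pm$ separate the entries except for three kinds of pairs. In each we show that $Z=\{f_*\le0\}\setminus0$ is connected for the sign $+$ and disconnected for the sign $-$. Theorem \ref{invariants}(iii) then completes the proof.

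(1) \emph{The germs $yv^2\pm y^r$ with $r$ odd.} For $+$, the set $Z$ is $\{y\le0\}\setminus0$. For $-$, the horn $\{y>0,\ v^2\le y^{r-1}\}$ is a proper open and closed subset of $Z$.

(2) \emph{The germs $x^3+yv^2\pm xy^3$ with $c\ge3$.} By quasihomogeneity we may work in all of $\R^c$. For $-$, the set $\{y>0,\ x\ge0,\ yv^2\le x(y^3-x^2)\}$ is a proper open and closed subset of $Z$. For $+$, start at any point of $Z$. If $y<0$, first make $\|v\|$ very large. Then, whatever the sign of $y$, decrease $x$ until $x^3$ dominates, and shrink $(y,v)$ to zero. This path stays in $Z$ and ends on the negative $x$-axis.

(3) \emph{The germs $xyz\pm(x^p+y^q+z^r)$ with $p,q,r$ odd.} By Theorem \ref{trivial} we may multiply the bracket by a small $\delta>0$. On small spheres the germ is then, after rescaling, $C^2$-close to the Morse function $xyz$ on $S^2$. The critical points of the latter at level $0$ are the six saddles on the axes, and they remain critical. So the link of $Z$ is homotopy equivalent to a graph. Its vertices are the four octants where $xyz<0$, and its edges are the three half-axes on which the germ is negative. For $+$ the graph is a star. For $-$ it is a triangle together with an isolated vertex.
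\end{proof}

An \emph{Eckardt point} of a cubic surface is a smooth point whose tangent plane meets the surface in three lines through that point, counted with multiplicity. Equivalently, it is a smooth point that is the vertex of a plane section which is a cone.

\begin{cor}\label{final}
{\rm(1)} Over either field, every finitely determined germ of corank at least $5$ is Lipschitz modal, and the bound $5$ is sharp.

{\rm(2)} A finitely determined complex germ of corank $4$ is Lipschitz simple if and only if the surface $\{C=0\}\subset\PP^3$ has no Eckardt point and either is smooth, or has a single singular point, which is an ordinary node where $D\ne0$.

{\rm(3)} The germs of $\cS^+$ are Lipschitz modal and deform to no real germ of $J_{10}$. The germs of $\cJ$ do not deform to $\cS^+$.
\end{cor}
\begin{proof}
(1) This follows from Lemma \ref{five} and Theorems \ref{criterion} and \ref{lists}.

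(2) An Eckardt point gives (a). For $\K=\CC$ and $c=4$, only Case 1, and Case 7 with $e$ not special, occur in Proposition \ref{reduction}. This proves necessity. Conversely, the stated conditions exclude special vectors. They also exclude (a), since the vertex can be neither a smooth point nor an ordinary node.

(3) The cubic $x^2z+yz^2$ does not satisfy (a), and its only singular point is $\p_y$. On $\cS^+$ the ternary form $B_{\p_y}$ is semidefinite of rank $2$, so (b) fails. Now apply Proposition \ref{necessary}(i) and Theorem \ref{modality}. The last assertion holds because the corank cannot increase under deformation.
\end{proof}

\begin{example}
The cubic \eqref{ex} is the restriction of $\sum_{i=1}^5 i\,x_i^3$ to $\sum x_i=0$. It has no singular point, because $\sum\pm i^{-1/2}\ne0$ for all choices of signs.

Suppose that (a) holds with vertex $e$. Then $C(e)=0$, and the quadratic form $C(e,\cdot,\cdot)=\sum i\,e_ix_i^2$ has a kernel of dimension at least $2$ on $\sum x_i=0$. This kernel consists of the $x$ for which $i\,e_ix_i$ does not depend on $i$. Its dimension is at most $1$ if no $e_i$ vanishes, and is $k-1$ if exactly $k\geq1$ of them vanish. So $e$ has just two non-zero coordinates, $e_i=-e_j$. But then $C(e)=(i-j)e_i^3\ne0$, a contradiction.

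Hence \eqref{ex} is Lipschitz simple and does not deform to $J_{10}$. Its smooth modality is at least $4$, the number of moduli of cubic surfaces. Over $\CC$, Theorem \ref{trivial} shows that it is bi-Lipschitz equivalent to $x^3+y^3+z^3+w^3$. The latter germ satisfies (a) with $V=\{x+y=0\}$, so it is Lipschitz modal. Thus Lipschitz simplicity is not a bi-Lipschitz invariant, and it must be tested by Theorem \ref{criterion} rather than by the normal form alone.
\end{example}

\end{document}
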